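\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=\upshape(\roman*)}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\Pb{\mathbb P}
\newcommand\A{\mathcal A}
\newcommand\V{\mathbf V}
\newcommand\la{\lambda}
\newcommand\diam{\operatorname{diam}}
\newcommand\br[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A deterministic model for the Brownian tree]{A deterministic model for the geometry of the Brownian tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two independent samples of the Brownian continuum random tree are almost surely related by a homeomorphism that is quasisymmetric up to a power of $\log(1/r)$ at scale $r$. In particular, up to such a factor almost every sample has the quasiconformal geometry of one deterministic tree. No quasiconformal tree can serve as this model, even if an arbitrary factor $r^{-o(1)}$ is allowed.
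\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A uniformization theorem says that all spaces in some class are copies of one model, by maps that distort the geometry in a controlled way. For trees such a theorem is due to Bonk and Meyer \cite{BM}. Call a compact metric tree \emph{quasiconformal} if it is doubling and of bounded turning. They showed that the trivalent quasiconformal trees with uniformly relatively separated and uniformly relatively dense branch points are precisely the quasisymmetric images of the \emph{continuum self-similar tree} (CSST).

The most prominent trivalent tree is a random one, namely Aldous's \emph{Brownian continuum random tree} (CRT) \cite{Al91}. It is the geodesic tree coded by a normalized Brownian excursion, and it carries a natural probability measure, its \emph{mass measure}. Almost surely it is homeomorphic to the CSST \cite{CrH, BT}, but it violates the hypotheses of the uniformization theorem by a wide margin. Arbitrarily many branches of size $r$ can emanate from a set whose diameter is a higher power of $r$. Such clusters occur in every open set, in all shapes and at random places.

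In \cite[Section 9]{BM} Bonk and Meyer raised the question whether the quasiconformal geometry of the CRT has a deterministic model. They asked if two independent samples are quasisymmetrically equivalent, and if the CRT and the CSST are equivalent in some sense between topological and quasisymmetric equivalence. Since then, Troscheit \cite{Tr} showed that the CRT has no quasisymmetric embedding into a doubling space, and Miller and Tian \cite{MT1} showed that its conformal dimension is $1$. The closest work to ours is due to Budzinski and S\'enizergues \cite{BuS}. They showed that two independent samples admit H\"older homeomorphisms, but none with exponent close to $1$. A H\"older condition controls absolute distances only. It does not keep the clusters described above from being destroyed.

In this paper we control relative distances, and show that a deterministic model exists once a logarithmic error is permitted. The following notion is a concrete form of Pallier's sublinearly quasisymmetric homeomorphisms \cite{Pa}, which arise as boundary maps of Cornulier's sublinear bi-Lipschitz equivalences \cite{Co}.

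\begin{definition}[Logarithmic quasisymmetries]\label{def:lqs}
Let $F\colon S\to T$ be a homeomorphism of compact connected metric spaces. For distinct $x,y,z\in S$ put
\[
\rho=\frac{|x-y|}{|x-z|},\quad \rho_F=\frac{|F(x)-F(y)|}{|F(x)-F(z)|},\quad r=\min\{|x-y|,|x-z|\}.
\]
Suppose that for some $\alpha\in(0,1]$ and some non-increasing function $K$ we always have
\begin{equation}\label{eq:lqs}
\rho_F\le K(r)\max\{\rho^\alpha,\rho^{1/\alpha}\}.
\end{equation}
We call $F$ a \emph{logarithmic quasisymmetry} if we can take $K(r)=C(\log(3+1/r))^\beta$ with constants $C,\beta>0$. We call it a \emph{sublinear quasisymmetry} if we can take $K$ with $\log K(r)=o(\log(1/r))$ as $r\to0$.
\end{definition}

For constant $K$ we recover the quasisymmetries of connected spaces \cite[Chapter 11]{He}. Exchanging $y$ and $z$ in \eqref{eq:lqs} gives a lower bound for $\rho_F$. By choosing $z$ far from $x$, one sees that a logarithmic quasisymmetry is bi-H\"older. It follows that this class of maps is closed under inverses and compositions.

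Here is the main result.

\begin{theorem}\label{thm:main}
Let $T$ and $T'$ be independent samples of the CRT. Then almost surely there is a logarithmic quasisymmetry $F\colon T\to T'$. The exponents $\alpha$ and $\beta$ are absolute constants, and only $C$ is random.

Moreover, if two leaves are sampled independently from the mass measure in each tree, then $F$ can be chosen to send the first pair to the second.
\end{theorem}

By Fubini's theorem we may fix a typical sample $T'$, and so we obtain a model.

\begin{cor}
There is a deterministic compact geodesic tree $\mathbb B$ such that almost every sample of the CRT admits a logarithmic quasisymmetry onto $\mathbb B$.
\end{cor}

The theorem also provides many symmetries of a single sample.

\begin{cor}
Almost surely the CRT $T$ has the following property. For almost every pair $(x,y)$ with respect to the mass measure, there is a logarithmic quasisymmetry $T\to T$ that sends $x$ to $y$.
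\end{cor}

\begin{proof}
Let $(T',x')$ be an independent copy of $(T,x)$. Theorem~\ref{thm:main} gives maps $(T,x)\to(T',x')$ and $(T,y)\to(T',x')$. We compose the first with the inverse of the second.
\end{proof}

The model $\mathbb B$ is not the CSST. In fact, the clusters of the CRT survive every sublinear quasisymmetry.

\begin{theorem}\label{thm:csst}
Almost surely the CRT is bi-H\"older equivalent to the CSST, but admits no sublinear quasisymmetry onto any quasiconformal tree.
\end{theorem}

The first half of this statement is a simple variant of the construction in \cite{BuS}. It is included to complete the comparison of the two trees. Theorem~\ref{thm:main} does not decide whether the logarithmic factor can be dropped, which is \cite[Problem 9.1]{BM}, and we make no claim about this.

We now describe the proof of Theorem~\ref{thm:main}. We run R\'emy's algorithm in continuous time, so that each tile of the tree splits into three after an exponential lifetime. This is a version of Aldous's recursive decomposition \cite{Al94}. Time then plays the role of $\log(1/r)$, and clusters are caused by long lifetimes.

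As in \cite{BM}, we build the map from isomorphic subdivisions, and we keep the scales synchronized at each point where tiles meet. In \cite{BM} one of the two trees contains every pattern where it is needed. Here both trees are random. A rare pattern in one of them has to be located in the other, and this must be done in both directions at once without disturbing the order of points along arcs.

We do not classify the rare patterns. Following an idea of Basu and Sly \cite{BaS} for random sequences, we assign to a tile the probability $S$ that it can be matched with an independent tile, and estimate the lower tail of $S$ recursively. Our estimate is for the single quantity $\E[S^{-\la}(1-S)]$ with a small $\la>0$. The key step is a \emph{repair} that deals with one mismatched pair of tiles. It searches for new partners for both of them deep inside neighboring tiles. This removes the first order term from the recursion. No such search is possible along the sequence of tiles that shrinks to a given branch point. There the failure probabilities must be summable, and this is the source of the logarithm.

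\subsection*{Organization of this paper}
Section~\ref{sec:yule} describes the CRT in terms of lifetimes. In Section~\ref{sec:match} we list the ways in which two tiles may be subdivided. Section~\ref{sec:exist} is the core of the paper. There we show that these subdivisions can be continued forever with high probability. Section~\ref{sec:dist} contains the deterministic distortion estimates. Theorems~\ref{thm:main} and~\ref{thm:csst} are proved in Sections~\ref{sec:proof} and~\ref{sec:qc}.

\subsection*{Notation}
Distances are written $|x-y|$, and $[x,y]$ is the arc joining two points of a tree. We write $\E[Z;B]$ for the expectation of $Z$ times the indicator of $B$. In Sections~\ref{sec:match}--\ref{sec:dist} the constants $C,c>0$ and those implicit in $O(\cdot)$ and $\asymp$ are absolute. They may change from line to line.

\section{Yule trees}\label{sec:yule}

Let $\A=\{1,2,3\}$, and let $\A^*$ be the set of finite words. A \emph{Yule tree} is a family $X=(E_w)_{w\in\A^*}$ of independent exponential random variables with mean $1$. Put $b_\emptyset=0$ and $b_{wa}=b_w+E_w$ for $a\in\A$. The word $w$ is \emph{born} at time $b_w$, \emph{dies} at time $b_w+E_w$, and is \emph{alive} during $[b_w,b_w+E_w)$.

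The words alive at time $t$ are the oriented edges of a finite tree $G_t$. The tree $G_0$ is the single edge $\emptyset$. When $w$ dies, we insert a new vertex into it and call its two halves $w1$ and $w2$. We also attach an edge $w3$ leading from the new vertex to a new leaf. We write $b(z)$ for the time at which a vertex $z$ appears, and $\V$ for the set of all vertices.

A \emph{piece} is a pair $(w,\tau)$ with $w$ alive at time $\tau$. We call $\tau$ its \emph{starting time}. The lifetimes of $w$ and its descendants, with the time before $\tau$ removed from $E_w$, form a family $X_{w,\tau}$. We put $X_w=X_{w,b_w}$. We will constantly use the \emph{branching property}: pieces with disjoint sets of descendants, selected without inspecting their futures, give independent Yule trees.

We recall some standard facts \cite[Chapter III]{AN}. The number of edges of $G_t$ has mean $e^{2t}$, and after division by $e^{2t}$ it converges almost surely to a positive limit. The number of deaths up to time $1$ is negative binomial, and
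\begin{equation}\label{eq:nb}
\Pb(\text{exactly $j$ deaths up to time }1)\le(1-e^{-2})^j.
\end{equation}
The number of words $wv$ with $v\in\{1,2\}^*$ alive at time $t$, divided by $e^t$, converges to a limit $L_w$. Here $e^{b_w}L_w$ is exponential with mean $1$, and $L_w=L_{w1}+L_{w2}$. Given $G_t$, the numbers $e^tL_w$ for the edges $w$ of $G_t$ are independent and exponential with mean $1$.

If we give each edge $w$ the length $L_w$, then the $G_t$ form an increasing family of geodesic trees. Let $T=T(X)$ be the completion of their union. The edge $w$ is an arc in $T$, the \emph{spine} of $w$. The closure of the union of the spines of $w$ and its descendants is the \emph{tile} $T_w$. The \emph{endpoints} of $T_w$ are those of its spine. A tile meets the closure of its complement at most in its endpoints.

\begin{lemma}\label{lem:size}
Almost surely $T$ is compact, and for all sufficiently large $\nu$ the following statements hold for all $t\ge0$.
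\begin{enumerate}
\item If $w$ is alive at time $t$, then $\diam T_w\le(\nu+t)^3e^{-t}$.
\item An arc that contains at least $(\nu+t)^2$ vertices of $G_t$ has length greater than $e^{-t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be a large integer. With probability at least $1-e^{-t}$ the tree $G_t$ has at most $e^{3t}$ edges, and hence at most $4e^{6t}$ paths. Condition on $G_t$. A given edge is longer than $5te^{-t}$ with probability $e^{-5t}$. By \eqref{eq:nb} it has more than $Ct$ descendants alive at time $t+1$ with probability at most $e^{-5t}$. A given path with $j\ge10t$ edges has length at most $je^{-t-2}$ with probability at most $(je^{-2})^j/j!\le e^{-10t}$. By the Borel--Cantelli lemma, none of these events occurs for large $t$.

Then each point of $G_{t+1}$ lies within distance $O(t^2e^{-t})$ of $G_t$. Summation shows that tiles alive at time $t$ have diameter $O(t^2e^{-t})$. This gives compactness and (i) for large $t$. The bound for paths gives (ii) for large $t$. We pass to real $t$ by rounding, and include bounded $t$ by enlarging $\nu$.
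\end{proof}

\begin{lemma}\label{lem:crt}
Up to a random scaling factor, $T$ with its two endpoints is a CRT with two independent samples from its mass measure.
\end{lemma}

\begin{proof}
At each death a uniformly chosen edge is split, and so the successive trees $G_t$ follow R\'emy's algorithm. By \cite[Theorem 5]{CuH}, the $j$-th tree of this algorithm, with edges of length $j^{-1/2}$ and its first two leaves marked, converges almost surely in the pointed Gromov--Hausdorff sense. The limit is a constant multiple of a CRT with two independent samples from its mass measure. The number of deaths up to time $t$ is asymptotic to a positive multiple of $e^{2t}$. So it suffices to show that $G_t$ with edges of length $e^{-t}$ converges to $T$ as $t\to\infty$ through the integers.

Fix $s$. The rescaled distances between vertices of $G_s$ converge by the definition of $L_w$. If a path in $G_t$ with $j$ edges lies in a tile $T_w$ alive at time $s$, then by the previous proof $j\le10t$ or $je^{-t}\le e^2\diam T_w$. These diameters tend to $0$ as $s\to\infty$, and the claim follows.
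\end{proof}

\section{Matchings of Yule trees}\label{sec:match}

In Lemma~\ref{lem:bad} we will choose an absolute constant $\la\in(0,1)$. We then fix a multiple $\Lambda$ of $4$ with $\Lambda\ge\max\{1000,8/\la\}$. A \emph{level} is an integer that exceeds a sufficiently large absolute constant. For a level $n$ we put
\[
k(n)=\lceil5\log n\rceil,\qquad \ell(n)=\Lambda k(n).
\]
Note that $2^{k(n)}\ge n^{3.4}$ and $3^{k(n)}\le3n^{5.5}$. A Yule tree is \emph{$n$-tame} if
\[
e^{-\Lambda}k(n)\le b_v\le\ell(n)\quad\text{for all }v\in\A^{k(n)}.
\]
This condition involves only the lifetimes of words of length less than $k(n)$. A word $w$ is $n$-tame in $X$ if $X_w$ is $n$-tame.

\subsection*{Combs and windows}
A \emph{spine word} is a word $w\in\{1,2\}^*$, and a \emph{side word} has the form $w3$ with $w$ a spine word. To \emph{split} a spine word $w$ in a list is to replace it with $w1,w3,w2$. Repeated splitting turns $w$ into a \emph{comb}, a list in which spine words and side words alternate. It describes $T_w$ as a row of tiles with one side tile attached at each junction. So combs of equal length have the same incidence pattern. The \emph{standard $j$-comb} of $w$ is obtained by splitting $w,w1,\dots,w1^{j-1}$. It has $j$ side words.

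The words $1^a$ and $2^a$ with $a\ge0$ are the left and right \emph{corner words}. Splitting all of them gives the doubly infinite list
\begin{equation}\label{eq:list}
\dots,\,113,\,112,\,13,\,12,\,3,\,21,\,23,\,221,\,223,\,\dots
\end{equation}
Fix a level $n$, and define
\[
m_0=n,\quad m_{i+1}=m_i+\ell(m_i),\quad t_i=m_i-n,\quad I_i=(t_i,t_{i+1}].
\]
\emph{Window $0$} consists of the words in \eqref{eq:list} born during $I_0$. For $i\ge1$, \emph{window $-i$} consists of those that begin with $1$ and are born during $I_i$. \emph{Window $i$} is defined in the same way with the letter $2$.

Window $j$ has level $m=m_{|j|}$. Put $\ell=\ell(m)$. The window is \emph{regular} if it satisfies the following three conditions.
\begin{enumerate}[label=(R\arabic*)]
\item If $j\le0$, the number of left corner words that die during $I_{|j|}$ is between $2$ and $3\ell$. If $j\ge0$, the same holds for the right corner words.
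\end{enumerate}
If so, we \emph{pad} the window: we replace its first spine word with a standard comb, so that the window has exactly $6\ell$ side words.
\begin{enumerate}[label=(R\arabic*),start=2]
\item All words of the padded window are born by time $t_{|j|}+30\ell$.
\item All words of the padded window are $m$-tame.
\end{enumerate}

\subsection*{Steps}
An \emph{$n$-step} between $X$ and $X'$ is a family of \emph{children}. Each child consists of a piece of $X$, a piece of $X'$, and a level greater than $n$. We allow three kinds of steps.

\smallskip
\emph{The rigid step} is allowed if the same words are alive at time $1$ in $X$ and in $X'$. For each such word $w$ there is a child of level $n+1$ that consists of the two pieces $(w,1)$.

\smallskip
\emph{A plain step} has parameters $i_-,i_+\in\{0,1,\dots,\infty\}$. It is allowed if the windows $j$ with $-i_-\le j\le i_+$ are regular in both trees, and the following \emph{guard condition} holds. If $i_-<\infty$, then window $-(i_-+1)$ is regular in at least one of the trees. If $i_+<\infty$, the same is true for window $i_++1$.

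The padded windows with $-i_-\le j\le i_+$ form lists $(w_p)$ in $X$ and $(w_p')$ in $X'$. We number the \emph{positions} $p$ so that position $0$ is the first one in window $0$. Then the spine words have odd positions. We call $(w_p,w'_p)$ a \emph{comb pair}, and give it the level $m(p)$ of its window. A comb pair $(w,w')$ of level $m$ produces one child of level $m+k(m)$ for each $v\in\A^{k(m)}$. It consists of the words $wv$ and $w'v$, each started at its birth.

If $i_-<\infty$, there is also a \emph{corner child} of level $m_{i_-+1}$. It consists of the left corner words alive at time $t_{i_-+1}$, both started at that time. The right end is treated in the same way.

\smallskip
\emph{A repaired step} is a modification of the plain step with $i_\pm=\infty$, and requires all windows to be regular in both trees. Fix an odd position $p$, and put $m=m(p)$ and $\ell=\ell(m)$. A \emph{route} is a word $v\in\{1,2\}^{2\ell}$ in which each letter occurs $\ell$ times. To \emph{dig} in a spine word $w$ along $v$ is to split $wu$ for every prefix $u$ of $v1$, including $u=\emptyset$ and $u=v1$. The result is a comb $A_1BA_2$, where
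\[
B=(wv13,\,wv12,\,wv3)
\]
is called the \emph{target}, and $A_1$ and $A_2$ have $2\ell+1$ words each.

Let $D=(w_{p-1},w_p,w_{p+1})$ and $D'=(w'_{p-1},w'_p,w'_{p+1})$, and choose routes $v$ and $v'$. In $X$ we replace $w_{p-2}$ with its standard $\ell$-comb $R$, and dig in $w_{p+2}$ along $v$. In $X'$ we dig in $w'_{p-2}$ along $v'$, and replace $w'_{p+2}$ with its standard $\ell$-comb $R'$. The five positions $p-2,\dots,p+2$ turn into the two lists
\begin{equation}\label{eq:repair}
\begin{array}{rccccc}
X\colon& R& D& A_1& B& A_2\\
X'\colon& A_1'& B'& A_2'& D'& R'.
\end{array}
\end{equation}
The blocks in each column have equal length, and we form new comb pairs in this order. A pair that contains a word of $D$ or $D'$ keeps the level of that word. All other new pairs have level $m$. The repair is allowed if each new word is tame for the level of its pair, and is born at most $10\ell$ after the word from which it came. Children are produced from the comb pairs as before. We also allow repairs with the roles of $X$ and $X'$ exchanged.

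\smallskip
The following properties of all steps are immediate from the definitions.
\begin{enumerate}[label=(S\arabic*)]
\item The tiles of the children cover $T(X)$, except possibly for its endpoints, and meet only in endpoints. The same holds in $T(X')$, and the two incidence patterns agree.
\item A child of level $m$ that does not come from a comb pair has starting time $m-n$ in both trees. We call it \emph{exact}.
\item Both words of a comb pair of level $m$ are $m$-tame and are born at time $m-n+O(\log m)$. The level of an adjacent comb pair is $m+O(\log m)$.
\end{enumerate}

\begin{definition}[Compatibility]
Fix an integer $N$, the \emph{horizon}. If $n>N$, then $X\sim_nX'$ for all $X$ and $X'$. If $n\le N$, then $X\sim_nX'$ means that there is an $n$-step such that the two trees of each child are related by $\sim_m$, where $m$ is the level of the child. We call $X$ and $X'$ \emph{$n$-compatible} if $X\sim_nX'$ for every horizon $N$.
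\end{definition}

These relations are symmetric, and they become smaller as $N$ increases.

\begin{lemma}\label{lem:limit}
If $X$ and $X'$ are $n$-compatible, then there is an $n$-step all of whose children are compatible at their levels.
\end{lemma}

\begin{proof}
For each $N\ge n$ choose a step that works for this horizon. If one step occurs infinitely often, we are done. Otherwise, along a subsequence one of two things happens. Either the steps are plain and each of $i_\pm$ is constant or tends to $\infty$, or they are repaired and $|p|\to\infty$. In both cases they converge to an allowed plain step. Each child of this step is a child of the chosen steps for arbitrarily large $N$, and so it is compatible.
\end{proof}

\section{Existence of matchings}\label{sec:exist}

Let $X$ and $X'$ be independent Yule trees, and fix a horizon. We define
\[
S_n(X)=\Pb(X\sim_nX'\mid X),\qquad \Psi_n=\E[S_n(X)^{-\la};X\not\sim_nX'].
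\]
Then $\Psi_n=\E[S_n^{-\la}(1-S_n)]$. Since $s^{-\la}-1\le s^{-\la}(1-s)$ for $0<s\le1$, we have
\[
\Pb(X\not\sim_nX')\le\Psi_n,\qquad \E[S_n^{-\la}]\le1+\Psi_n.
\]

\begin{proposition}\label{prop:psi}
For every horizon and every level $n$ we have $\Psi_n\le n^{-20}$. In particular, $X$ and $X'$ are $n$-compatible with probability at least $1-n^{-20}$.
\end{proposition}

The proof is by downward induction. The bound is trivial for $n>N$. For the rest of this section we fix $n$ and assume that
\begin{equation}\label{eq:ind}
\Psi_m\le m^{-20}\quad\text{for all }m>n.
\end{equation}

\subsection*{Irregular windows}
We say that $X$ \emph{starts badly} at level $n$ if one of its windows $-1,0,1$ is not regular. In this case we ask $X'$ to copy the cause of the irregularity.

\begin{lemma}\label{lem:bad}
For a suitable absolute constant $\la$ and every $m\ge n$ we have
\[
\E[S_m(X)^{-\la};X\text{ starts badly at level }m]\le m^{-30}.
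\]
\end{lemma}

\begin{proof}
Let $\pi$ be the set of words alive at time $1$, and let $\omega(\pi)$ be the probability of this outcome. There are at most $7^j$ outcomes with $j$ deaths, and they have $2j+1$ elements. By \eqref{eq:nb} and concavity,
\[
\E[\omega(\pi)^{-\theta}z^{2\#\pi}]\le\sum_{j\ge0}z^{4j+2}\,7^{\theta j}(1-e^{-2})^{(1-\theta)j}.
\]
This is finite for small $\theta>0$ and for $z>1$ close to $1$. By dominated convergence we can fix $\la>0$ and $z>1$ with
\begin{equation}\label{eq:lam}
\E[\omega(\pi)^{-2\la}z^{2\#\pi}]\le e^{1/1000}.
\end{equation}
This choice does not depend on $\Lambda$.

Write $k=k(m)$, $\ell=\ell(m)$ and $H=30\ell$. Let $\xi$ be a fixed infinite word. The death times of its prefixes form a Poisson process of rate $1$. We call $\xi$ \emph{steady} if the following holds for all intervals in $[0,H]$ with integer endpoints. Each interval of length $\ell/2$ contains between $\ell/4$ and $\ell$ of these deaths, and each interval of length $\lceil e^{-\Lambda}k\rceil+2$ contains fewer than $k$. Poisson tail bounds give
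\begin{equation}\label{eq:steady}
\Pb(\xi\text{ is not steady})\le H\bigl(2e^{-0.07\ell}+(2e)^ke^{-\ell}\bigr)\le e^{-\ell/15}.
\end{equation}

The rigid step shows that $S_m(X)\ge\omega(\pi)\prod_{w\in\pi}S_{m+1}(X_{w,1})$. We apply this inequality $H$ times, each time to the piece whose word is a prefix of $\xi$. The outcomes $\pi_1,\dots,\pi_H$ are independent copies of $\pi$, and they determine whether $\xi$ is steady. Given these outcomes, the at most $\sum\#\pi_i$ remaining pieces are independent Yule trees. For each of them $\E[S^{-\la}]\le z$ by \eqref{eq:ind}. So the Cauchy--Schwarz inequality and \eqref{eq:lam} give
\begin{align}
\E[S_m^{-\la};\xi\text{ is not steady}]
&\le\E\Bigl[\prod_{i=1}^H\omega(\pi_i)^{-\la}z^{\#\pi_i};\xi\text{ is not steady}\Bigr]\notag\\
&\le e^{-\ell/30}e^{H/2000}\le e^{-18k}.\label{eq:copy}
\end{align}

If (R1) holds, there are only $O(\ell^2)$ words $w$ that can occur in the padded windows $-1,0,1$. Let $\Xi$ consist of $1^\infty$, $2^\infty$, and all $wv1^\infty$ with such a word $w$ and $v\in\A^{k+1}$. Then $\#\Xi=O(\ell^23^k)$.

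We claim that $X$ does not start badly if all $\xi\in\Xi$ are steady. The three windows have levels $m$ or $m+\ell$, and $k(m+\ell)\le k+1$. Steadiness of $1^\infty$ and $2^\infty$ gives (R1). A word $w$ in one of the padded windows then has length at most $12\ell$. So it is born by time $24\ell$, which gives (R2). After its birth, the next $k+1$ deaths along a steady word take time at most $\ell/2+1$. The next $k$ deaths take time at least $e^{-\Lambda}k+1$. This gives (R3). The lemma follows by summing \eqref{eq:copy} over $\Xi$.
\end{proof}

We note that \eqref{eq:steady} also implies
\begin{equation}\label{eq:tame}
\Pb(X\text{ is not $m$-tame})\le m^{-30},\qquad \Pb(b_w>10\ell(m))\le m^{-30}
\end{equation}
for each word $w$ of length at most $2\ell(m)+2$.

Let $m\ge n$. Two Yule trees $Y,Y'$ \emph{agree} at level $m$ if $Y_v\sim_{m+k(m)}Y'_v$ for all $v\in\A^{k(m)}$. Agreement is independent of $m$-tameness. If $Y'$ is independent of $Y$, then the conditional probability of agreement given $Y$ is
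\[
q(Y)=\prod_{v\in\A^{k(m)}}S_{m+k(m)}(Y_v).
\]
By \eqref{eq:ind} and a union bound over $v$,
\begin{equation}\label{eq:q}
\E[q^{-\la}(1-q)]=\E[q^{-\la};Y,Y'\text{ disagree}]\le2\cdot3^{k(m)}m^{-20}\le m^{-14}.
\end{equation}
In particular, $\E[q^{-\la}]\le1+m^{-14}$ and $\E[q^{-\la};q\le1/2]\le2m^{-14}$. There are $O(\log m)$ positions of level $m$, and so
\begin{equation}\label{eq:sum}
\sum_{p\in\Z}m(p)^{-14}\le n^{-12},\qquad\prod_{p\in\Z}(1+m(p)^{-14})\le2.
\end{equation}

Let $\Omega$ be the set of Yule trees all of whose windows at level $n$ are regular.

\begin{lemma}\label{lem:irr}
We have $\Pb(X\notin\Omega)\le\E[S_n^{-\la};X\notin\Omega]\le n^{-25}$.
\end{lemma}

\begin{proof}
Suppose that $X$ does not start badly. If there is an irregular window on the left, let $-(i_-+2)$ be the one closest to $0$. Otherwise put $i_-=\infty$. Define $i_+$ in the same way. If $i=i_-+1$ is finite, consider the piece given by the left corner word alive at time $t_i$. At level $m_i$, its window $-1$ is window $-(i+1)$ of $X$. So this piece starts badly. The same holds on the right. Lemma~\ref{lem:bad} now gives
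\[
\Pb(X\notin\Omega)\le2\sum_{i\ge0}m_i^{-30}\le1/2.
\]

The plain step with parameters $i_\pm$ satisfies the guard condition because of $X$. With probability at least $1/2$, the windows of $X'$ that it uses are regular. Given this, the children of $X'$ are independent Yule trees. So $S_n(X)$ is at least half the product of the values of $S$ at the children of $X$.

Now fix $(i_-,i_+)\ne(\infty,\infty)$. Given that the windows of $X$ from $-i_-$ to $i_+$ are regular, its children are also independent Yule trees. We bound their contributions by \eqref{eq:q} and \eqref{eq:sum}, and use Lemma~\ref{lem:bad} for the corner children. Summing over $(i_-,i_+)$, and adding the case that $X$ starts badly, we get
\[
\E[S_n^{-\la};X\notin\Omega]\le n^{-30}+4\Bigl(\Bigl(1+\sum_{i\ge1}m_i^{-30}\Bigr)^2-1\Bigr)\le n^{-25}.\qedhere
\]
\end{proof}

\subsection*{Regular windows}
We now condition on (R1) and (R2) for all windows of both trees. This does not reveal anything about the trees $Y_p=X_{w_p}$ and $Y'_p=X'_{w'_p}$, and so they are independent Yule trees. We have $X\in\Omega$ precisely if each $Y_p$ is $m(p)$-tame. Let $q_p=q(Y_p)$ and $q'_p=q(Y'_p)$, both at level $m(p)$. The plain step gives
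\begin{equation}\label{eq:W}
S_n(X)^{-\la}\le2\prod_pq_p^{-\la}\quad\text{for }X\in\Omega.
\end{equation}

We call a position $p$ \emph{flawed} if $Y_p$ and $Y'_p$ disagree or if $q_p\le1/2$. By \eqref{eq:q},
\begin{equation}\label{eq:flaw}
\E[q_p^{-\la};p\text{ is flawed}]\le3m(p)^{-14}.
\end{equation}
For odd $p$, let $\mathcal B_p$ be the event that $X,X'\in\Omega$, that $X\not\sim_nX'$, and that the set of flawed positions is a non-empty subset of $\{p-1,p,p+1\}$. The next lemma improves on \eqref{eq:flaw} by means of repairs.

\begin{lemma}\label{lem:repair}
We have $\E[S_n^{-\la};\mathcal B_p]=O(m(p)^{-27})$.
\end{lemma}

\begin{proof}
Write $m=m(p)$ and $\ell=\ell(m)$. The positions $p-2,\dots,p+2$ have levels $m+O(\log m)$. Put
\[
Q=q_{p-1}q_pq_{p+1},\qquad Q'=q'_{p-1}q'_pq'_{p+1},\qquad W=\prod_{|j-p|>2}q_j^{-\la}.
\]
The factor $W$ is independent of the trees at these five positions, and $\E[W]\le2$. On $\mathcal B_p$ the positions $p\pm2$ are not flawed, and so \eqref{eq:W} gives
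\begin{equation}\label{eq:QW}
S_n^{-\la}\le8Q^{-\la}W.
\end{equation}
There are $J=\binom{2\ell}{\ell}\ge2^\ell$ routes. Let $\eta=J^{-1/2}$. By the choice of $\Lambda$ we have $\eta\le\eta^\la\le m^{-13}$. If $Q\le\eta$, then one of its factors is at most $1/2$. Hence \eqref{eq:flaw} implies
\begin{gather}
\E[Q^{-\la};\text{one of $p-1,p,p+1$ is flawed}]=O(m^{-14}),\label{eq:Q1}\\
\Pb(Q'\le\eta)=\Pb(Q\le\eta)\le\eta^\la\,\E[Q^{-\la};Q\le\eta]=O(m^{-27}).\label{eq:Q2}
\end{gather}

In the notation of \eqref{eq:repair}, we call a route $v'$ a \emph{hit} if the three trees of its target $B'$ are tame and agree with those of $D$, at the levels of $D$. The targets of distinct routes are independent. So given the trees of $D$, the number of hits $v'$ is binomial with parameters $J$ and $\widetilde Q$, where $Q/2\le\widetilde Q\le Q$ by \eqref{eq:tame}. In the same way we define hits $v$ by comparing $B$ with $D'$. Their probability is $\widetilde Q'\ge Q'/2$. We split $\mathcal B_p$ into three cases.

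\smallskip
\emph{Case 1: $Q'\le\eta$.} This event is independent of $X$. By \eqref{eq:QW} and \eqref{eq:Q2} it contributes $O(m^{-27})$.

\smallskip
\emph{Case 2: $Q,Q'>\eta$.} Condition on the trees of $D$ and $D'$. The expected numbers of hits $v$ and $v'$ are at least $1/(2\eta)$. By Chebyshev's inequality, outside an event of probability $O(\eta)$ there are at least $J^2\widetilde Q\widetilde Q'/4$ pairs $(v,v')$ of hits.

Call such a pair \emph{spoiled} if some other requirement of the repair fails. This means that a new word is born too late, that a new word outside the targets is not tame, or that a comb pair in the first, third or fifth column of \eqref{eq:repair} disagrees. For fixed routes, such a failure is independent of the trees in the two targets. By \eqref{eq:tame} and \eqref{eq:q} it has probability $O(\ell m^{-14})=O(m^{-13})$. So the expected number of spoiled pairs is $J^2\widetilde Q\widetilde Q'\,O(m^{-13})$. By Markov's inequality, there is an unspoiled pair of hits outside an event of probability $O(m^{-13})$.

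On $\mathcal B_p$ there is no such pair. Indeed, the comb pairs at all positions $j$ with $|j-p|>2$ agree, and so the repaired step would give $X\sim_nX'$. By \eqref{eq:QW} and \eqref{eq:Q1} this case contributes $O(m^{-27})$.

\smallskip
\emph{Case 3: $Q\le\eta$.} Here we improve \eqref{eq:QW}. Fix one route $v$, and with it the new words $R,A_1,B,A_2$ in $X$. We call $X$ \emph{sound} if these words are tame and born in time, and the product of their values of $q$ is at least $1/2$. This depends only on $Y_{p-2}$ and $Y_{p+2}$, and it fails with probability $O(m^{-13})$. So by \eqref{eq:QW} and \eqref{eq:Q1}, the trees $X$ that are not sound contribute $O(m^{-27})$.

Now fix a sound $X\in\Omega$, and let $X'$ be random. Call a hit $v'$ \emph{good} if in addition
\begin{itemize}
\item the trees $Y'_{p-2},\dots,Y'_{p+2}$ are tame,
\item the new words of $X'$ are born in time, and those outside $B'$ are tame,
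\item all comb pairs in \eqref{eq:repair} outside the second column agree.
\end{itemize}
For fixed $v'$, these conditions are independent of the trees in $B'$. Note here that tameness of $Y'_{p-2}$ involves only words of length less than $2\ell$. By soundness and \eqref{eq:tame}, they hold with probability at least $1/4$. So the number of good hits has mean at least $J\widetilde Q/4$. Its second moment is at most that of the number of all hits, and hence at most $J\widetilde Q+(J\widetilde Q)^2$. By the Cauchy--Schwarz inequality, a good hit exists with probability at least $\min\{1,JQ\}/64$.

If there is a good hit, and the trees $Y'_j$ with $|j-p|>2$ are tame and agree with $Y_j$, then $X\sim_nX'$. Since $\Pb(X'\in\Omega)\ge1/2$, we conclude that
\[
S_n(X)\ge\frac{\min\{1,JQ\}}{128}\prod_{|j-p|>2}q_j.
\]
As $Q\le\eta$ and $J=\eta^{-2}$, this gives $S_n^{-\la}\le256\,\eta^\la Q^{-\la}W$. By \eqref{eq:Q2} the sound trees contribute $O(m^{-27})$ as well.
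\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:psi}]
We split the event $X\not\sim_nX'$ in the definition of $\Psi_n$. By Lemma~\ref{lem:irr} the part where $X\notin\Omega$ contributes at most $n^{-25}$. By the same lemma, \eqref{eq:W} and \eqref{eq:sum}, the part where $X\in\Omega$ and $X'\notin\Omega$ contributes at most $4n^{-25}$.

Suppose that $X,X'\in\Omega$. If no position is flawed, then the plain step gives $X\sim_nX'$. By \eqref{eq:W}, \eqref{eq:flaw} and \eqref{eq:sum}, the event that at least two positions are flawed contributes at most $4(3n^{-12})^2$. If exactly one position is flawed and $X\not\sim_nX'$, then some $\mathcal B_p$ occurs. By Lemma~\ref{lem:repair} these events contribute $\sum_pO(m(p)^{-27})=O(n^{-25})$. So $\Psi_n=O(n^{-24})$. As all levels are large, $\Psi_n\le n^{-20}$, and the induction is complete.

The last statement follows by letting $N\to\infty$.
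\end{proof}

\section{The distortion of a matching}\label{sec:dist}

This section is deterministic. We assume that $X$ and $X'$ are $\nu$-compatible, that both satisfy the conclusions of Lemma~\ref{lem:size} with this $\nu$, and that $\nu$ exceeds a large absolute constant. We write $\br t=\nu+t$, and use primes for objects that belong to $X'$.

We start with the two pieces $(\emptyset,0)$ at level $\nu$, and apply Lemma~\ref{lem:limit} to them, to their children, and so on. This gives a family of \emph{matched pairs}. Each consists of pieces $(w,\tau)$ and $(w',\tau')$ and a level $n$, where we now measure times from $0$. We call $T_w$ its tile, $\tau$ its starting time, and $\tau'-\tau$ its \emph{shift}.

When we pass to an exact child, $\tau$, $\tau'$ and $n$ increase by the same amount. When we pass to any other child, of level $m$, then by (S3) each of the three increments is at least $c\log m$, and they differ by $O(\log m)$. So the three increments are always comparable, and
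\begin{equation}\label{eq:comp}
n\asymp\br\tau\asymp\br{\tau'}
\end{equation}
for every matched pair.

The \emph{chain} of a vertex $z\in\V$ consists of the initial pair and all matched pairs whose tile contains $z$, but not as an endpoint. It is a nested sequence. It is finite, because its members after the first start before time $b(z)$. If $z$ is not an endpoint of $T$, then it is an endpoint of a child of the last member. By (S1), matching the endpoints of matched pairs defines a bijection $F\colon\V\to\V'$ that maps the vertices on an arc $[x,y]$ onto those on $[F(x),F(y)]$.

For $t\ge0$, let $g_z(t)$ be the shift of the last member of the chain of $z$ that starts no later than $t$. We put
\[
\theta_z(t)=t+g_z(t).
\]
This function converts scales near $z$ into scales near $F(z)$. Note that $\theta_z(0)=0$.

\begin{lemma}\label{lem:theta}
Let $z\in\V$ and $0\le s\le t$. Then
\begin{enumerate}
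\item $c(t-s)-C\log\br t\le\theta_z(t)-\theta_z(s)\le C(t-s)+C\log\br t$,
\item $b'(F(z))=\theta_z(b(z))+O(\log\br{b(z)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\tau_i,\tau'_i$ be the starting times along the chain, and $g_i=\tau_i'-\tau_i$. Let $i$ and $j$ be maximal with $\tau_i\le s$ and $\tau_j\le t$. If $i=j$, then $\theta_z(t)-\theta_z(s)=t-s$. Otherwise this difference equals
\[
(t-\tau_j)+(\tau'_j-\tau'_{i+1})+(\tau_{i+1}-s)+(g_{i+1}-g_i).
\]
The second term is comparable to $\tau_j-\tau_{i+1}$, and the last one is $O(\log\br t)$.

(ii) This is clear for the endpoints of $T$. Otherwise consider the last member of the chain, with starting times $\tau,\tau'$ and level $n$. If its step is rigid, then $b(z)-\tau$ and $b'(F(z))-\tau'$ lie in $(0,1]$. If not, then there is a comb pair, of level $m$ say, such that $z$ and $F(z)$ appear at the births of its two words or within time $\ell(m)$ afterwards. Here we use that each junction of a comb appears together with its side word. By (S3) both differences equal $m-n+O(\log m)$, and $m\asymp\br{b(z)}$ by \eqref{eq:comp}.
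\end{proof}

The shift changes only at comb pairs. The next lemma says that these keep a definite distance from the endpoints of their parent. This prevents changes of the shift from accumulating inside a cluster, and it is the reason for the guard condition.

\begin{lemma}\label{lem:bar}
Let $P$ be a matched pair with starting time $\tau$ and level $n$. Suppose that $x\in T$ lies in the tile of a comb pair of level $m$ in the step of $P$. Put $s=\tau+m-n$. Then the distance from $x$ to each endpoint of the tile of $P$ is at least $e^{-s}\br s^{-C}$.
\end{lemma}

\begin{proof}
We have $m\asymp\br s$, and $\nu$ is large. So by Lemma~\ref{lem:size}~(ii) it suffices to find $m^3$ vertices of $G_{s+O(\log m)}$ on the arc from $x$ to the endpoint. A tame word of level $m+O(\log m)$ that is born at time $s+O(\log m)$ has this many vertices on its spine.

The arc contains the spine of a spine word at most two places away in the list of comb pairs, unless the list ends before that. In the first case we are done by (S3). In the second case the arc contains the spine of a corner child $P_1$. It has level $m+O(\log m)$ and starting time $s+O(\log m)$. By the guard condition, in one of the two trees its spine contains $m^3$ vertices at a time $H=O(\log m)$ after its start, where $H$ is an integer. If this tree is $T$, we are done. So assume that it is $T'$.

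Consider the matched pairs that arise from $P_1$ by fewer than $H$ rigid steps and whose spine is part of the spine of $P_1$. If all of them use the rigid step, then after time $H$ the two spines of $P_1$ contain the same number of vertices, and we are done. Otherwise one of them uses a plain or repaired step. This step has a comb pair of spine words that has level $m+O(\log m)$ and is born in $X$ at time $s+O(\log m)$. Its spine lies on our arc and provides the required vertices.
\end{proof}

\begin{lemma}\label{lem:near}
If $x,y\in\V$, $t\ge0$ and $|x-y|\le e^{-t}$, then
\[
\theta_x(t)=\theta_y(t)+O(\log\br t).
\]
\end{lemma}

\begin{proof}
In this proof we ignore all matched pairs that start after time $t$. Let $g$ be the shift of the last common member of the two chains. By symmetry it is enough to show that $g_x(t)=g+O(\log\br t)$.

We may assume that the chain of $x$ has a next member $P_1$. Its shift is $g+O(\log\br t)$, and $[x,y]$ contains an endpoint of its tile. If all later members are exact children, we are done. Otherwise let $P_3$ be the first one that is not, let $s\le t$ be its starting time, and let $P_2$ be its parent. Then $P_2$ has the same shift as $P_1$, and so $g_x(s)=g+O(\log\br t)$.

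The arc $[x,y]$ contains an endpoint of the tile of $P_2$. Hence Lemma~\ref{lem:bar} gives $e^{-t}\ge e^{-s}\br s^{-C}$, that is, $t-s=O(\log\br t)$. Now $g_x(t)=g_x(s)+O(\log\br t)$ by Lemma~\ref{lem:theta}~(i).
\end{proof}

\begin{proposition}\label{prop:dist}
Let $x,y\in\V$ be distinct, and $t=\max\{0,\log(1/|x-y|)\}$. Then
\[
\log\frac1{|F(x)-F(y)|}=\theta_x(t)+O(\log\br t).
\]
\end{proposition}

\begin{proof}
For each vertex $z\in[x,y]$ we have $\theta_z(t)=\theta_x(t)+O(\log\br t)$. This is Lemma~\ref{lem:near} if $t>0$, and it is trivial if $t=0$. We also have $\br{\theta_x(t)}=O(\br t)$.

We first bound $|F(x)-F(y)|$ from above. If $t=0$, we use $\diam T'\le\nu^3$. Let $t>0$. By Lemma~\ref{lem:size}~(ii), fewer than $\br t^2$ vertices $z\in[x,y]$ have $b(z)\le t$. For all others, Lemma~\ref{lem:theta} gives
\begin{align*}
b'(F(z))&\ge\theta_z(t)+c(b(z)-t)-C\log\br{b(z)}\\
&>\theta_x(t)-C'\log\br t=:s
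\end{align*}
with an absolute constant $C'$. If $s\ge0$, then $[F(x),F(y)]$ lies in at most $\br t^2+1$ tiles alive at time $s$. So $|F(x)-F(y)|\le\br t^Ce^{-s}$ by Lemma~\ref{lem:size}~(i). For $s<0$ this follows from the bound on $\diam T'$.

For the lower bound put $u=t+7\log\br t$. Since $|x-y|\ge e^{-t}$, Lemma~\ref{lem:size}~(i) shows that $[x,y]$ contains at least $\br t^3$ vertices of $G_u$. By Lemma~\ref{lem:theta} their images are vertices of $G'_s$, where now $s=\theta_x(t)+C\log\br t$. As $\nu$ is large, we have $\br s^2\le\br t^3$. So $|F(x)-F(y)|>e^{-s}$ by Lemma~\ref{lem:size}~(ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:crt} we may realize $T$ and $T'$ by independent Yule trees $X$ and $X'$, with the marked leaves as endpoints. The scaling factors affect only the constant $C$ in Definition~\ref{def:lqs}.

By Proposition~\ref{prop:psi} and the Borel--Cantelli lemma, almost surely $X$ and $X'$ are $\nu$-compatible for all large $\nu$. We choose $\nu$ so large that all assumptions of Section~\ref{sec:dist} hold, and obtain a bijection $F\colon\V\to\V'$. By Proposition~\ref{prop:dist} and Lemma~\ref{lem:theta}~(i), both $F$ and $F^{-1}$ are uniformly continuous. The vertices are dense. So $F$ extends to a homeomorphism $T\to T'$, and it respects the endpoints.

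Let $x,y,z\in\V$ be distinct, and let $\rho,\rho_F,r$ be as in Definition~\ref{def:lqs}. Let $t_y$ and $t_z$ be the numbers in Proposition~\ref{prop:dist} for the pairs $x,y$ and $x,z$, and put $t=\max\{t_y,t_z\}$. Then
\[
\log\rho_F=\theta_x(t_z)-\theta_x(t_y)+O(\log\br t),\qquad t_z-t_y=\log\rho+O(\log\nu).
\]
By Lemma~\ref{lem:theta}~(i) there are absolute constants $\alpha\in(0,1]$ and $\beta>0$ with
\[
\log\rho_F\le\max\{\alpha\log\rho,\alpha^{-1}\log\rho\}+\beta\log\br t.
\]
Since $\br t\le2\nu\log(3+1/r)$, this is \eqref{eq:lqs} with $K(r)=(2\nu\log(3+1/r))^\beta$. The inequality extends to all of $T$ by continuity. \qed

\section{The CRT and quasiconformal trees}\label{sec:qc}

We use the geodesic version of the CSST from \cite[Section 1]{BM}. It results from the construction in Section~\ref{sec:yule} if a word of length $j$ is given the edge length $2^{1-j}$. Recall that a tree is of \emph{bounded turning} if $\diam[x,y]\le K_0|x-y|$ for a constant $K_0$ and all points $x,y$.

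\begin{proof}[Proof of Theorem~\ref{thm:csst}]
Let $T=T(X)$. It has the same vertices as the CSST. For distinct vertices $x,y$, let $j$ be the least length of a word whose spine lies in $[x,y]$. If $j\ge1$, then $[x,y]$ lies in the union of two tiles given by words of length $j-1$. So the distance of $x$ and $y$ in the CSST is comparable to $2^{-j}$.

By the Borel--Cantelli lemma, almost surely for large $j$ all words $w$ of length $j$ satisfy $cj\le b_w\le Cj$ and $e^{b_w}L_w\ge e^{-2j}$. Together with Lemma~\ref{lem:size}~(i), this shows that the distance of $x$ and $y$ in $T$ lies between $e^{-C'j}$ and $e^{-c'j}$ up to random constant factors, where $C',c'>0$. So the identity on vertices extends to a bi-H\"older homeomorphism.

For the second statement, fix $m\ge2$ and put $\gamma=1/(2m)$. Let $t$ be a large integer, and let $w$ be alive at time $t$. Consider the event that $w,w1,\dots,w1^{m-1}$ die before time $t+1$, and that
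\[
L_{w1^a2}\le e^{-(1+\gamma)t}\ \ (1\le a<m),\qquad L_{w1^a3}\ge e^{-t-1}\ \ (0\le a<m).
\]
Given $G_t$, these events are independent for different $w$. Each has probability at least $c_me^{-(m-1)\gamma t}\ge c_me^{-t/2}$, where $c_m>0$. For large $t$ the tree $G_t$ has more than $e^t$ edges. So almost surely, for every $m$ and all large $t$, one of the events occurs. Then $T$ contains an arc $Z$ of length at most $me^{-(1+\gamma)t}$, to which $m$ disjoint arcs of length at least $e^{-t-1}$ are attached. Let $z_1,\dots,z_m$ be their tips, and fix $x\in Z$.

Suppose that $F$ is a sublinear quasisymmetry from $T$ onto a quasiconformal tree. Let $y\in Z\setminus\{x\}$ and write $|x-y|=e^{-s}$. Then $s\ge(1+\gamma)t-\log m$, and \eqref{eq:lqs} gives
\[
\frac{|F(x)-F(y)|}{|F(x)-F(z_i)|}\le\exp\bigl(o(s)-\alpha(s-t-1)\bigr).
\]
For large $t$ this is at most $1/2$ for all $y$ and $i$. So with $R=\min_i|F(x)-F(z_i)|$, the set $F(Z)$ lies within distance $R/2$ of $F(x)$.

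On the image of each of the $m$ arcs we choose a point at distance $R$ from $F(x)$. The arc joining two of these points meets $F(Z)$, and so has diameter at least $R/2$. By bounded turning, the $m$ points have mutual distances at least $R/(2K_0)$. For large $m$ this contradicts the doubling property.
\end{proof}

\section{Concluding remarks and open problems}

A logarithmic quasisymmetry with exponent $\alpha$ is H\"older continuous for every exponent below $\alpha$. So by \cite{BuS} the constant $\alpha$ in Theorem~\ref{thm:main} cannot be taken arbitrarily close to $1$. In our construction this is reflected by the shifts, which may grow linearly along a chain. We made no attempt to optimize $\beta$.

\begin{problem}
How slowly can $K(r)$ grow as $r\to0$, if two independent samples of the CRT are to admit a homeomorphism that satisfies \eqref{eq:lqs}?
\end{problem}

Our model $\mathbb B$ is a typical sample, whereas the CSST is explicit and has an intrinsic characterization.

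\begin{problem}
Find an explicit model, and characterize the trees that admit a logarithmic quasisymmetry onto it.
\end{problem}

Miller and Tian \cite{MT2} proved that two independent Brownian spheres are almost surely not quasisymmetrically equivalent. Theorem~\ref{thm:main} suggests that a sublinear error might change the answer. Our proof does not apply to spheres, because it uses that tiles meet in single points.

\begin{problem}
Is there almost surely a sublinear quasisymmetry between two independent Brownian spheres?
\end{problem}

\end{document}
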